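\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{lemmaA}{Lemma A}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\UN}{\mathrm{U}(N)}
\newcommand{\eps}{\varepsilon}
\newcommand{\lge}{|\log\varepsilon|}
\newcommand{\dorb}{\delta_{0,\mathrm{orb}}}
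\newcommand{\tr}{\mathrm{tr}_N}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\St}{\mathrm{St}}

\begin{document}
\title{Orbital Free Entropy Dimension and Strong 1-Boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine how far hyperfiniteness can be removed from the formula relating orbital free entropy dimension to free entropy dimension. For two or more non-scalar random multi-variables, the formula holds in every relative position if and only if each of them has finite $1$-bounded entropy. The one-sided inequality asked for by Ueda fails in general, and we give optimal bounds for the error in both directions.
\end{abstract}
\maketitle

\section{Introduction}

By a random multi-variable we mean a finite tuple $\bX$ of self-adjoint elements of a tracial $W^*$-probability space. All multi-variables below are assumed to have finite dimensional approximants (f.d.a.). Hiai, Miyamoto and Ueda \cite{HMU} introduced the orbital free entropy $\chi_\mathrm{orb}$ and its dimension $\dorb$ for multi-variables generating hyperfinite algebras, and proved that
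\begin{equation}\label{sum}
\delta_0(\bX_1\sqcup\cdots\sqcup\bX_n)=\dorb(\bX_1,\dots,\bX_n)+\sum_{i=1}^n\delta_0(\bX_i).
\end{equation}
Ueda \cite{U14} extended both quantities and their basic properties to arbitrary multi-variables. He left open whether \eqref{sum}, or at least its `$\leq$' half, extends with them. He later showed that the analogous identity for $\chi_\mathrm{orb}$ fails, and observed that \eqref{sum} in full generality would contradict the $W^*$-invariance of $\delta_0$ \cite[\S4.1]{U17}. That invariance is disproved by the recent isomorphism $L(\mathbb F_2)\cong L(\mathbb F_3)$ of \cite{OAI}, from which one can also extract a counterexample to `$\leq$' inside a free group factor (Remark \ref{rem}). We do not use that result. We know of no earlier proof of \eqref{sum} for a class of algebras beyond the hyperfinite ones.

Here we find the exact range of validity of \eqref{sum}. Two invariants of $W^*(\bX)$ are involved. One is Hayes's $1$-bounded entropy $h(\bX)$ \cite{Hayes}. For diffuse algebras, $h<\infty$ is Jung's strong $1$-boundedness \cite{JungS1B}. It holds for factors with property Gamma, a Cartan subalgebra, a tensor decomposition or property (T); see \cite{HJK}. The other is $\beta(\bX):=\sum_k\alpha_k^2/n_k^2$, where $M_{n_k}$ runs over the matrix direct summands of $W^*(\bX)$ and $\alpha_k$ is the trace of the unit of $M_{n_k}$. A \emph{position} of $\bX_1,\dots,\bX_n$ is a multi-variable $\bZ=\bZ_1\sqcup\cdots\sqcup\bZ_n$ with f.d.a.\ such that each $\bZ_i$ has the distribution of $\bX_i$. Its \emph{defect} is
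\[
D(\bZ):=\delta_0(\bZ)-\dorb(\bZ_1,\dots,\bZ_n)-\sum_{i=1}^n\delta_0(\bZ_i).
\]

Our main result, Theorem \ref{main}, says the following for $n\geq2$ non-scalar multi-variables. \emph{Formula \eqref{sum} holds in every position if and only if $h(\bX_i)<\infty$ for all $i$.} The `$\leq$' half fails in some position as soon as $h(\bX_1)=\infty$ and the other $\bX_i$ are hyperfinite, even if they are single projections. No factoriality or diffuseness is assumed. Moreover, in every position,
\begin{equation}\label{bounds}
-\sum_{i=1}^n\big(\delta_0(\bX_i)-1+\beta(\bX_i)\big)\leq D(\bZ)\leq\sum_{i=1}^n(1-\beta(\bX_i))-\max_i(1-\beta(\bX_i))\leq n-1,
\end{equation}
and each of these bounds is attained. For instance, there are a semicircular pair $(S_1,S_2)$ and a semicircular element $S_3$ with $\delta_0(S_1,S_2,S_3)=3$ and $\dorb((S_1,S_2),S_3)=-1$.

The positive half (\S2) combines the covering approach of \cite{HMU,U14} with the use of finite orbital entropy in \cite{JungS1B,Hayes}. For the converse we construct a position which is essentially determined once microstates of the individual $\bX_i$ are given (\S3), but which depends wildly on the microstate of $\bX_1$ (\S4). Long words serve to magnify small differences between microstates, as they magnify small perturbations in \cite{OAI}. Quantum expanders then compress these differences into one variable. The compression estimate, proved in the Appendix, uses Gaussian interpolation with a weak side channel, a standard device in information theory (see e.g.\ \cite{BM}).

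We write $M_N$ for the $N\times N$ matrices, $\tr$ for the normalized trace, and $\Vert\cdot\Vert_2$ for the associated Euclidean norm on tuples. We put $U\cdot\bA:=U\bA U^*$ and $\bU\cdot\bA:=(U_i\cdot\bA_i)_{i=1}^n$. The microstate space $\Gamma(\bX;N,m,\delta)$ is taken with a fixed norm cut-off $R$ larger than the norms involved. A statement holds for \emph{good} microstates if, for some $m,\delta$, it holds on $\Gamma(\bX;N,m,\delta)$ for all large $N$. Here $m,\delta$ may depend on all parameters chosen before, including $\eps$. We let $k_\eps(\cS)$ be $N^{-2}$ times the logarithm of the least number of $\eps$-balls covering $\cS$, where $0<\eps<1/2$. Constants $C$ may change from line to line but never depend on $N$ or $\eps$.

\section{Covering Dimensions $\delta_0(\bX)$ and $\dorb(\bX_1,\dots,\bX_n)$}

We use the following known facts.

(F1) A ball of radius $t$ in a real subspace of dimension $\gamma N^2$ has $k_\eps\leq\gamma\log(1+2t/\eps)$. Thus multiplying $\eps$ by a constant changes $k_\eps$ by at most $C$. By \cite{Szarek}, $|k_\eps(\UN)-\lge|\leq C$, and $\UN$ is a union of $e^{CN^2}$ sets of operator norm diameter at most $1$.

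(F2) Let $\bY\subset W^*(\bX)$. By Kaplansky's theorem, good microstates of $\bX$ extend to microstates of $\bX\sqcup\bY$ of any prescribed quality. Unitaries, projections and finite systems of matrix units can be represented by matrices of the same kind. For each $\eps$ there is $\eta>0$ such that good microstates of $\bX\sqcup\bY$ with $\eta$-close $\bX$-parts have $\eps$-close $\bY$-parts.

(F3) Let $W^*(\bX)$ and $W^*(\bY)$ be free with amalgamation over a common hyperfinite subalgebra $\cB$. Given $m,\delta$, any good microstates $\bA$ of $\bX$ and $\bB$ of $\bY$ of size $N$ satisfy $(U\cdot\bA,\bB)\in\Gamma(\bX\sqcup\bY;N,m,\delta)$ for some $U\in\UN$. Indeed, two embeddings into a matrix ultraproduct can be conjugated to agree on $\cB$ \cite{JungTub}, and then to be free over $\cB$ \cite[Theorem 0.1(b), Corollary 0.2]{Popa}.

(F4) Let $\bX=\bX_1\sqcup\cdots\sqcup\bX_n$ and $\Gamma_\mathrm{orb}(\bA;N,m,\delta):=\{\bU\in\UN^n\,|\,\bU\cdot\bA\in\Gamma(\bX;N,m,\delta)\}$. By \cite{JungCov} and \cite[Proposition 4.6]{U14},
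\begin{align*}
\delta_0(\bX)&=\limsup_{\eps\searrow0}\frac1{\lge}\inf_{m,\delta}\limsup_{N\to\infty}k_\eps(\Gamma(\bX;N,m,\delta)),\\
\dorb(\bX_1,\dots,\bX_n)&=\limsup_{\eps\searrow0}\frac1{\lge}\inf_{m,\delta}\limsup_{N\to\infty}\sup_\bA k_\eps(\Gamma_\mathrm{orb}(\bA;N,m,\delta))-n.
\end{align*}

\begin{definition}
Let $k^\mathrm{U}_\eps$ be defined like $k_\eps$, with $\eps$-neighborhoods of orbits $\UN\cdot\bA$ in place of balls. Put
\begin{gather*}
H_\eps(\bX):=\inf_{m,\delta}\limsup_{N\to\infty}k^\mathrm{U}_\eps(\Gamma(\bX;N,m,\delta)),\qquad h(\bX):=\sup_\eps H_\eps(\bX),\qquad d(\bX):=\limsup_{\eps\searrow0}\frac{H_\eps(\bX)}{\lge},\\
f(\bX_1,\dots,\bX_n):=\limsup_{\eps\searrow0}\frac1{\lge}\inf_{m,\delta}\limsup_{N\to\infty}\sup_\bA k_\eps\big(\Gamma_\mathrm{orb}(\bA;N,m,\delta)\cdot\bA\big).
\end{gather*}
\end{definition}

The number $h(\bX)$ depends only on $W^*(\bX)$. It vanishes for hyperfinite algebras and for tensor products of two $\mathrm{II}_1$ factors \cite{JungTub,Hayes}. Clearly $h(\bX)<\infty$ implies $d(\bX)=0$.

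The kernel of $\sum_j(X_j\otimes1-1\otimes X_j^\mathrm{op})^2$ consists of the Hilbert--Schmidt operators commuting with $W^*(\bX)$, and has von Neumann dimension $\beta(\bX)$ (cf.\ \cite{CS}). In particular, $\beta$ does not increase when the algebra is enlarged. Along microstates, the spectral distribution of $\sum_j[A_j,[A_j,\cdot\,]]$ converges to that of this operator. Hence for each $\theta>0$ there is $C$ such that every good $\bA$ admits a real subspace $L\subset M_N^\mathrm{sa}$ with
\begin{equation}\label{gap}
\dim L\leq(\beta(\bX)+\theta)N^2,\qquad\operatorname{dist}(x,L)\leq C\Vert[x,\bA]\Vert_2\quad(x\in M_N^\mathrm{sa}).
\end{equation}

\begin{lemma}\label{stab}
Put $\St_\eta(\bA):=\{U\in\UN\,|\,\Vert U\cdot\bA-\bA\Vert_2\leq\eta\}$. For each $\theta>0$ there is $C$ such that, for all $\eps,\eta$ and good microstates $\bA$ of $\bX$,
\[
k_\eps(\St_\eps(\bA))\leq(\beta(\bX)+\theta)\lge+C,\qquad k_\eps(\St_\eta(\bA))\geq(\beta(\bX)-\theta)\lge-C.
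\]
\end{lemma}
\begin{proof}
Split $\St_\eps(\bA)$ into $e^{CN^2}$ pieces of operator norm diameter at most $1$, and fix $U_0$ in a piece. For $U$ in that piece, $x:=\operatorname{Im}(U_0^*U)$ satisfies $\Vert x\Vert_\infty\leq\sqrt3/2$ and $\Vert[x,\bA]\Vert_2\leq2\eps$. Also $U_0^*U=\sqrt{1-x^2}+ix$ is a Lipschitz function of $x$ for $\Vert\cdot\Vert_2$. Now \eqref{gap} and (F1) give the first bound.

Choose finitely many summands $M_{n_k}$ with $\sum\alpha_k^2/n_k^2>\beta(\bX)-\theta$, and let $\pi_k$ be the corresponding representations. By (F2), a good $\bA$ is $\eta/2$-close to a conjugate of $\bigoplus_k(\pi_k(\bX)\otimes1_{N_k})\oplus\bA'$, with $N_k/N$ as close to $\alpha_k/n_k$ as we wish. So $\St_\eta(\bA)$ contains a conjugate of $\prod_k\mathrm{U}(N_k)$, and (F1) gives the second bound.
\end{proof}

\begin{lemma}\label{fibre}
Let $b=\sum_i\beta(\bX_i)$ and $\theta>0$. There is $C$ such that, for all $\eps,\eta$, good microstates $\bA_i$ of $\bX_i$, and $\cS\subset\UN^n$,
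\[
k_\eps(\cS)\leq k_\eps(\cS\cdot\bA)+(b+\theta)\lge+C,\qquad k_\eps(\cS^\eta)\geq k_\eps(\cS\cdot\bA)+(b-\theta)\lge-C,
\]
where $\cS^\eta:=\{\bU\,|\,\operatorname{dist}(\bU\cdot\bA,\cS\cdot\bA)\leq\eta\}$. In particular, good microstates $\bA$ of a multi-variable $\bX$ satisfy
\begin{equation}\label{orbit}
\big|k_\eps(\UN\cdot\bA)-(1-\beta(\bX))\lge\big|\leq\theta\lge+C.
\end{equation}
\end{lemma}
\begin{proof}
The preimage of an $\eps$-ball under $\bU\mapsto\bU\cdot\bA$ lies in a left translate of $\prod_i\St_{2\eps}(\bA_i)$. This gives the first bound. For the second, assume $\eta\leq\eps$, and let $\lambda$ be a Lipschitz constant of this map. Take $\bU^p\in\cS$ such that the $\bU^p\cdot\bA$ are $(\lambda+2)\eps$-separated, and take $\eps$-separated $\bV^q\in\prod_i\St_{\eta/n}(\bA_i)$. The products $\bU^p\bV^q$ are $\eps$-separated points of $\cS^\eta$, so Lemma \ref{stab} applies. The case $n=1$, $\cS=\UN$ gives \eqref{orbit}.
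\end{proof}

\begin{proposition}\label{basic}
For $\bX=\bX_1\sqcup\cdots\sqcup\bX_n$ and $f=f(\bX_1,\dots,\bX_n)$ we have
\begin{gather*}
\delta_0(\bX)=1-\beta(\bX)+d(\bX),\qquad\dorb(\bX_1,\dots,\bX_n)=f-\sum_i(1-\beta(\bX_i)),\\
1-\beta(\bX)\leq f\leq\delta_0(\bX).
\end{gather*}
Consequently \eqref{bounds} holds, and
\begin{equation}\label{defect}
D(\bX)=\delta_0(\bX)-f-\sum_id(\bX_i)\leq d(\bX)-\sum_id(\bX_i).
\end{equation}
\end{proposition}
\begin{proof}
Microstate spaces are unions of orbits, so \eqref{orbit} gives the first identity. Given $m,\delta$, we have $\Gamma_\mathrm{orb}(\bA;N,m,\delta/2)^\eta\subset\Gamma_\mathrm{orb}(\bA;N,m,\delta)$ for a small $\eta$ independent of $N$ and $\bA$. Hence Lemma \ref{fibre} gives the second identity. A non-empty set $\Gamma_\mathrm{orb}(\bA;N,m,\delta)\cdot\bA$ lies in $\Gamma(\bX;N,m,\delta)$ and contains a $\UN$-orbit, which gives the bounds on $f$. Now \eqref{defect} and the lower bound in \eqref{bounds} follow. For the upper bound, subadditivity of $\delta_0$ gives $D(\bX)\leq-\dorb(\bX_1,\dots,\bX_n)$, while $f\geq1-\beta(\bX)\geq\max_i(1-\beta(\bX_i))$.
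\end{proof}

\begin{theorem}\label{positive}
If $h(\bX_i)<\infty$ for every $i$, then \eqref{sum} holds.
\end{theorem}
\begin{proof}
By \eqref{defect} it suffices to show $\delta_0(\bX)\leq f$. Fix $\eps,m,\delta$. Choose $\eta\leq\eps$ such that $\eta$-perturbations of $(m,\delta/2)$-microstates which respect the cut-off are $(m,\delta)$-microstates. The good microstates of $\bX_i$ lie in the $\eta/n$-neighborhoods of at most $e^{(h(\bX_i)+1)N^2}$ orbits of microstates. Thus there is a list of at most $\exp(N^2\sum_i(h(\bX_i)+1))$ tuples $\bA$ such that each good microstate of $\bX$ is $\eta$-close to some $\bU\cdot\bA$. Necessarily $\bU\in\Gamma_\mathrm{orb}(\bA;N,m,\delta)$. For suitable $m',\delta'$ and all large $N$ we get
\[
k_{2\eps}(\Gamma(\bX;N,m',\delta'))\leq\sum_i(h(\bX_i)+1)+\sup_\bA k_\eps\big(\Gamma_\mathrm{orb}(\bA;N,m,\delta)\cdot\bA\big).
\]
The first term does not depend on $\eps$, and the assertion follows.
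\end{proof}

Combining these results with \cite[Proposition 4.3 (4), (5)]{U14} gives the following.

\begin{corollary}
If $\chi_\mathrm{orb}(\bX_1,\dots,\bX_n)>-\infty$, then $\delta_0(\bX_1\sqcup\cdots\sqcup\bX_n)\geq\sum_i(1-\beta(\bX_i))$, with equality when all $h(\bX_i)$ are finite. Whenever all $h(\bX_i)$ are finite, $\delta_0(\bX_1\sqcup\cdots\sqcup\bX_n)$ depends only on the subalgebras $W^*(\bX_i)$.
\end{corollary}

The next lemma, a variant of the direct sum estimates in \cite[\S4]{HJK}, will dispose of atoms.

\begin{lemma}\label{dsum}
Let $e$ be a central projection of $W^*(\bZ)$ of trace $\alpha\in(0,1)$. Put $\bZ^0=e\bZ$ and $\bZ^1=(1-e)\bZ$, with normalized traces. Then
\[
H_{2\eps}(\bZ)\leq\alpha^2H_\eps(\bZ^0)+(1-\alpha)^2H_\eps(\bZ^1),\qquad d(\bZ)\geq\alpha^2d(\bZ^0).
\]
\end{lemma}
\begin{proof}
By (F2), good microstates of $\bZ$ are $\eps$-close to conjugates of direct sums of good microstates of $\bZ^0$ and $\bZ^1$. This gives the first bound.

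Consider the microstates $(\bA\oplus\bB,1\oplus0)$ of $(\bZ,e)$, with $\bB$ fixed. A unitary conjugating one of them to within $\eps$ of another is $C\eps$-close to a block diagonal unitary. Hence $d(\bZ,e)\geq\alpha^2d(\bZ^0)$. It remains to see that $\delta_0(\bZ,e)\leq\delta_0(\bZ)$.

Take a self-adjoint polynomial $p$ with $\Vert p(\bZ)-e\Vert_2\leq\theta$, and a Lipschitz function $F:\mathbb R\to[0,1]$ equal to $0$ below $1/3$ and to $1$ above $2/3$. As $e$ is central, the support of $e-F(p(\bZ))$ has trace at most $9\theta^2$. So for good microstates $(\bA,E)$, the matrix $E-F(p(\bA))$ is $\eps$-close to a contraction of rank at most $10\theta^2N$. Factoring such contractions through their ranges shows that they form a set with $k_\eps\leq40\theta^2\lge+C$. Since $F(p(\bA))$ is Lipschitz in $\bA$, we get $\delta_0(\bZ,e)\leq\delta_0(\bZ)+40\theta^2$. Let $\theta\searrow0$.
\end{proof}

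\section{Positions with Small $\dorb(\bZ_1,\dots,\bZ_n)$}

We first show that a small perturbation of one projection can encode a whole tensor product factor. The matrix trick is of the kind used in \cite{GP}.

\begin{lemma}\label{generate}
Let $\cA\subset\cQ\subset\cN$, where $\cN$ is a separable $\mathrm{II}_1$ factor, $\cQ$ is a tensor product of two $\mathrm{II}_1$ factors, and $\cA$ is diffuse abelian. Let $p\in\cN$ be a projection other than $0,1$. The unitaries $u\in\cN$ with $\cQ\subset W^*(\cA,upu^*)$ form a dense $G_\delta$ set for $\Vert\cdot\Vert_2$.
\end{lemma}
\begin{proof}
For fixed $x$, the distance from $x$ to $W^*(\cA,upu^*)$ is upper semicontinuous in $u$, so the set is $G_\delta$. To prove density, let $P$ be a conjugate of $p$ and let $k$ be large. Take a partition of unity $q_1,\dots,q_k\in\cA$ into projections of trace $1/k$, and $v_j\in\cQ$ with $v_jv_j^*=q_1$ and $v_j^*v_j=q_j$. The corner $q_1\cQ q_1$ is again a tensor product of $\mathrm{II}_1$ factors, hence singly generated \cite{GP}. Choose positive invertible generators $a_2,\dots,a_k$ of it, and put
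\[
c:=\sum_{j\geq2}a_jv_j,\qquad E_0:=(q_1+c^*)(q_1+cc^*)^{-1}(q_1+c),\qquad E:=q_1\vee E_0,
\]
with the inverse taken in $q_1\cQ q_1$. Then $E_0$ is a projection of trace $1/k$, and $\tau(E)\leq2/k$.

Choose a projection $P''\leq1-E$ of trace $\tau(p)-1/k$ which contains or is contained in $P\wedge(1-E)$. The projection $P':=E_0+P''$ has trace $\tau(p)$, and $\Vert P'-P\Vert_2=O(k^{-1/2})$. Thus $P'=wPw^*$ for a unitary $w$ with $\Vert w-1\Vert_2=O(k^{-1/2})$. From $q_1P'=(q_1+cc^*)^{-1}(q_1+c)$ we see that $c\in W^*(\cA,P')$. The polar decompositions of the $cq_j$ recover all $a_j$ and $v_j$, and these generate $\cQ$.
\end{proof}

\begin{proposition}\label{negative}
Suppose that at least two of $\bX_1,\dots,\bX_n$ are non-scalar. If some $W^*(\bX_i)$ is diffuse, there is a position with $h(\bZ)=0$. If some $d(\bX_i)>0$, there is a position with $d(\bZ)<\max_id(\bX_i)$.
\end{proposition}
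\begin{proof}
Say $W^*(\bX_1)$ is diffuse and $\bX_2$ is non-scalar. Let $\mathcal R$ be the hyperfinite $\mathrm{II}_1$ factor. Embed all $W^*(\bX_i)$ in a separable subfactor $\cQ_0$ of $\mathcal R^\omega$ of type $\mathrm{II}_1$. Apply Lemma \ref{generate} with $\cN=\cQ=\cQ_0\bar\otimes\mathcal R$, $\cA\subset W^*(\bX_1)$ and $p\in W^*(\bX_2)$. After conjugating $\bX_2$, the family generates $\cQ$, and so has $h=0$.

For the second assertion we prove, by induction on the number of non-atomic $W^*(\bX_i)$, that every family has a position with $d(\bZ)\leq\max_id(\bX_i)$. This is clear if at most one member is non-scalar. If all are atomic, embed them in $\mathcal R$. Otherwise write, say, $\bX_1=\bX^0\oplus\bX^1$ with diffuse part $\bX^0$ of weight $\alpha>0$ and atomic part $\bX^1$. Take a position $\bZ^0$ of $\bX^0,\bX_2,\dots,\bX_n$ with $h=0$. If $\alpha=1$ we are done. If not, take the inductively given position $\bZ^1$ of $\bX^1,\bX_2,\dots,\bX_n$. Lemma \ref{dsum} gives $d(\bZ^0\oplus\bZ^1)\leq(1-\alpha)^2\max_{i\geq2}d(\bX_i)$. This completes the induction and gives the strict inequality.
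\end{proof}

A \emph{skeleton} of $\bX$ is a subalgebra of $W^*(\bX)$ which is the direct sum of the whole atomic part and a unital diffuse abelian subalgebra of the diffuse part. It is hyperfinite and finitely generated, and has the same $\beta$ as $\bX$. Any one coordinate of $\bX$ lies in some skeleton.

\begin{proposition}\label{rigid}
Let $\bY\subset W^*(\bZ)$ satisfy $h(\bY)<\infty$. Suppose that $W^*(\bY)$ contains a skeleton of $\bZ_1$, and that $W^*(\bZ_1,\bY)$ contains a skeleton of every $\bZ_i$. Then $D(\bZ)=d(\bZ)-\sum_id(\bZ_i)$.
\end{proposition}
\begin{proof}
We claim that for each $\eta>0$ and each $\bA_1$, the good microstates of $\bZ_1\sqcup\bY$ whose first part is conjugate to $\bA_1$ form a set with $k^\mathrm{U}_\eta\leq h(\bY)+2$.

Given $\eta'\ll\eta$, split this set into at most $e^{(h(\bY)+1)N^2}$ classes, in each of which the $\bY$-parts are $\eta'$-close modulo conjugation. Up to conjugation, a class has a reference member $(\bA_1,\bC)$, and its other members are of the form $(W\cdot\bA_1,\bC')$ with $\Vert\bC-\bC'\Vert_2\leq\eta'$. The skeleton in $W^*(\bY)$ is generated by $e$, $s$ and $(1-e)\bZ_1$, where $e$ is the unit of the diffuse part and $s=ese$ has no atoms on $e$. Let $E,S,\bA'$ be the matrices obtained for them from $\bA_1$ by (F2). These generators lie in both $W^*(\bZ_1)$ and $W^*(\bY)$. So (F2) shows that $W$ almost commutes with $E,S,\bA'$, with an error which is arbitrarily small when $\eta'$ is small and the microstates are good. Hence, with an arbitrarily small error,
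\[
W\cdot\bA_1\approx x\bA_1x^*+\bA',\qquad x:=EWE,\qquad[x,S]\approx0.
\]
Apply \eqref{gap} in $EM_NE$ to the real and imaginary parts of $x$. Since $s$ has no atoms, $x$ is arbitrarily close to a subspace of arbitrarily small relative dimension. By (F1), the possible $W\cdot\bA_1$ form a set with $k_{\eta/2}\leq1$. This proves the claim.

Let $\bB_i$ generate a skeleton of $\bZ_i$ inside $W^*(\bZ_1,\bY)$, and put $\bB=\bigsqcup_i\bB_i$. Fix $\theta$ and $\eps$. Extend good microstates $\bA_i$ of $\bZ_i$ to microstates $\bC_i$ of $\bB_i$, and let $\cS=\Gamma_\mathrm{orb}(\bA;N,m,\delta)$ with $m$ large and $\delta$ small. For $\bU\in\cS$, the microstate $\bU\cdot\bA$ yields one of $\bZ_1\sqcup\bY$, which in turn determines $\bU\cdot\bC$ as in (F2). By the claim, $k^\mathrm{U}_\eps(\cS\cdot\bC)\leq h(\bY)+2$. Now \eqref{orbit} for $\bB$ and Lemma \ref{fibre} for the $\bC_i$ give
\[
k_\eps(\cS)\leq\Big(1-\beta(\bB)+\sum_i\beta(\bZ_i)+2\theta\Big)\lge+C.
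\]
Since $\beta(\bB)\geq\beta(\bZ)$, Proposition \ref{basic} yields $f(\bZ_1,\dots,\bZ_n)=1-\beta(\bZ)$. So equality holds in \eqref{defect}.
\end{proof}

\section{Positions with Large $\delta_0(\bZ_1\sqcup\cdots\sqcup\bZ_n)$}

In this section $\bX:=\bX_1$ has $r$ coordinates, generates a diffuse algebra, and satisfies $h(\bX)=\infty$. For $j\geq2$ choose a coordinate $S_j$ of $\bX_j$, and assume that $S_2$ is non-scalar. Fix a self-adjoint polynomial $q$. Put
\[
d:=d(\bX),\qquad\gamma_0:=\sum_{j\geq2}(1-\beta(S_j))>0,\qquad\sigma:=\beta(q(\bX)).
\]
Let $\rho:=r-1$ if $q(\bX)$ is a coordinate of $\bX$, and $\rho:=r$ otherwise.

Let $\cQ=L(\mathbb F_k\times\mathbb F_k)$ with $k$ large and fixed, and let $\bV$ consist of the real and imaginary parts of its canonical generators. Independent Haar unitary matrices $U_1,\dots,U_k$ are asymptotically free \cite{V91}. With probability tending to one, the average of the maps $\operatorname{Ad}U_i^{\pm1}$ has norm at most a constant $<1$ on traceless matrices \cite{Hastings,Pisier}. Letting the two copies of $\mathbb F_k$ act on the two legs of $\mathbb C^p\otimes\mathbb C^p$, we obtain representations of size $N=p^2$ whose generators give matrices $\bV_N$ converging in distribution to $\bV$. Taking powers of the averaging map gives the following property.

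(E) For each $\theta>0$ there is a finite list $T_1,\dots,T_a$ of group elements multiplied by powers of $i$ such that, for all large squares $N$, the map $x\mapsto a^{-1}\sum_lT_lxT_l^*$ on $M_N$ is within $\theta$ of $\tr(\cdot)1$ as an operator for $\Vert\cdot\Vert_2$. The list, counted with multiplicity, is invariant under adjoints and under multiplication by $i$.

Choose a skeleton $\cA$ of $\bX$ containing $q(\bX)$ and skeletons $\cB_j$ of $\bX_j$ containing $S_j$, and embed them all in $\cQ$. Attach $W^*(\bX_2),\dots,W^*(\bX_n)$ and finally $W^*(\bX)$ to $\cQ$ by successive free products amalgamated over these skeletons. The subalgebra
\[
\cN:=W^*(\bX,\cQ)=W^*(\bX)*_\cA\cQ
\]
is a $\mathrm{II}_1$ factor. Indeed, no corner of $\cQ$ embeds in the abelian algebra $\cA$, so $\cQ'\cap\cN\subset\cQ$ by \cite[Theorem 1.1]{IPP}. For $u=(u_2,\dots,u_n)\in\mathrm{U}(\cN)^{n-1}$ consider the position
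\[
\bZ_u:=\bX\sqcup u_2\bX_2u_2^*\sqcup\cdots\sqcup u_n\bX_nu_n^*.
\]

By (F3) we can extend $\bV_N$ to a sequence $(\bV_N,\bB_N)$ converging in distribution to $(\bV,\bX_2,\dots,\bX_n)$. We fix it, and write $S_{j,N}$ for the entry corresponding to $S_j$. A \emph{model} is a sequence of finite sets $\Omega_N$, indexed by infinitely many squares, such that $(\bA,\bV_N,\bB_N)$ converges in distribution to $(\bX,\bV,\bX_2,\dots,\bX_n)$ uniformly in $\bA\in\Omega_N$. By (F2), each $u_j$ is represented on a model by unitaries $u_j(\bA)$, uniquely up to a uniform $o(1)$. Define
\[
J_\eps(u):=\sup\limsup_{N}k_\eps\big(\{(\bA,(u_j(\bA)\cdot S_{j,N})_{j\geq2})\,|\,\bA\in\Omega_N\}\big),
\]
where the supremum is over models and representatives. By (F1),
\begin{equation}\label{cont}
J_\eps(u')\geq J_\eps(u)-C\qquad\text{whenever }\Vert u-u'\Vert_2\leq\eps.
\end{equation}

\begin{lemma}\label{gauge}
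We have $d(\bZ_u)\geq\limsup_{\eps\searrow0}J_\eps(u)/\lge-\sigma$.
\end{lemma}
\begin{proof}
A model gives microstates of $\bZ_u$. Since $q(\bX)\in\cQ$, all the $q(\bA)$ are within $o(1)$ of one matrix $q_N$. A unitary which conjugates one of these microstates to within $2\eps$ of another therefore lies in $\St_{C\eps}(q_N)$. By Lemma \ref{stab}, those lying in the $\eps$-neighborhood of a given orbit form a set with $k_\eps\leq(\sigma+\theta)\lge+C$. Hence $J_\eps(u)\leq H_\eps(\bZ_u)+(\sigma+\theta)\lge+C$ for every $\theta>0$.
\end{proof}

The next lemma is the main step. It turns entropy at an arbitrarily fine scale $\eta$ into entropy at the scale $\eps$.

\begin{lemma}\label{hash}
Let $0<\gamma<\gamma_0$ and $\kappa,\theta\in(0,1)$. Let $u_j^0=\exp(ip_j(\bX,\bV))$ with self-adjoint polynomials $p_j$. There is $C$ with the following property for all small $\eps$. Let $\eta>0$ and $0<L<H_\eta(\bX)$. Let $\ell=L+1$ or, if $\eta\leq\eps$, $\ell=\rho\log(9\eps/\eta)$. Then some $u$ satisfies $\Vert u_j-u_j^0\Vert_\infty\leq2\eps^{\theta/2}$ and
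\[
J_{\eps^{1+\theta}}(u)\geq L-\max\{\kappa\ell,\ \ell-\kappa\gamma\lge\}-C.
\]
\end{lemma}
\begin{proof}
\emph{The model.} Along a subsequence of sizes, there are sets of microstates of $\bX$ of increasing quality which are $\eta$-separated modulo conjugation and whose exponential growth rate exceeds $L$. Pad them with zeros up to the next square size, which changes distances between orbits by $o(1)$. Then conjugate each member as in (F3). After discarding points we have an $\eta/2$-separated model with $|\Omega_N|=\lceil e^{LN^2}\rceil$.

Partition $\Omega_N$ into the Voronoi cells of a maximal $\eps$-separated subset. By comparing volumes, an $\eps$-ball meets at most $5^{rN^2}$ cells, and each cell has at most $e^{\ell N^2}$ points. When $\rho=r-1$, we use here that the coordinate $q(\bA)$ is constant up to $o(1)$.

\emph{Magnification.} Let $v$ be uniformly distributed on $1$ and the $r$ unitaries $\exp(iX/R)$, where $X$ is a coordinate of $\bX$. For distinct $\bA,\bA'\in\Omega_N$, the map $\mathsf P(x):=\E\,v(\bA)^*xv(\bA')$ is a contraction for $\Vert\cdot\Vert_2$. By separation, $|\tr\mathsf P(1)|\leq1-\eta_1$ for some $\eta_1>0$ depending only on $\eta,r,R$. Take a list as in (E) with error $\theta_1$ and averaging map $\Psi$. Let $z=v^{(1)}T^{(1)}\cdots v^{(p)}T^{(p)}$, with independent copies of $v$ and independent uniform members of the list. Then
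\[
\Vert\E\,z(\bA)^*z(\bA')\Vert_2=\Vert(\Psi\mathsf P)^p(1)\Vert_2\leq(1-\eta_1)^p+p\theta_1\leq\eps
\]
if first $p$ and then $\theta_1$ are suitably chosen. List the outcomes of $z$, with multiplicity, as $z_1,\dots,z_b\in\cN$.

\emph{Compression.} For each $j$ choose finitely many disjoint closed intervals whose endpoints are not atoms of $S_j$, with spectral projections $e_{j1},e_{j2},\dots$, such that $\sum_j\sum_{s\neq t}\tau(e_{js})\tau(e_{jt})>\gamma$. This choice does not depend on $\eps$. Put $P_jx:=\sum_{s\neq t}e_{js}(\operatorname{Re}x)e_{jt}$, and define $P_j$ on $M_N$ in the same way from $S_{j,N}$. The ranges $H_j\subset M_N^\mathrm{sa}$ have total dimension at least $\gamma N^2$ for large $N$. We have $\Vert P_jx\Vert_\infty\leq2\Vert x\Vert_\infty$, and the gaps between the intervals give
\begin{equation}\label{transversal}
\Vert[x,S_{j,N}]\Vert_2\geq C^{-1}\Vert x\Vert_2\qquad(x\in H_j).
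\end{equation}
Take a new list $T_1,\dots,T_a$ as in (E), with error $\eps^2/\sqrt b$. With independent standard real Gaussians $g=(g_{jil})$, put
\[
y_j:=\sqrt{2/(ab)}\sum_{i,l}g_{jil}T_lz_i\in\cN.
\]
Let $F$ be the truncation of the identity function to $[-\lambda,\lambda]$, where $\lambda:=\eps^{-\theta/2}$. Wick's formula gives $\E\,\tr(\operatorname{Re}y_j(\bA))^{2p}\leq2^p(2p-1)!!$ for every $p$. Taking $p\geq1+2/\theta$, we see that
\[
e_N(g):=\eps^{-2}\frac1{|\Omega_N|}\sum_{\bA\in\Omega_N}\sum_j\Vert\operatorname{Re}y_j(\bA)-F(\operatorname{Re}y_j(\bA))\Vert_2^2
\]
satisfies $\E\,e_N(g)\leq C$.

Let $\omega$ be uniform on $\Omega_N$ with cell $\mathsf c$, and let $Y$ be the noisy observation of $(P_jy_j(\omega))_j$ defined in Lemma A of the Appendix. Write $i_N(g)$ for $N^{-2}$ times the mutual information $I(\omega;\mathsf c,Y)$ at the value $g$. Then $i_N(g)\leq L+1$. By Lemma A and Fatou's lemma, there is a value of $g$, fixed from now on, with
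\[
\limsup_N\,(i_N(g)-e_N(g))\geq L-\max\{\kappa\ell,\ \ell-\kappa\gamma\lge\}-C.
\]

Let $\cS_N:=\{(\bA,(P_jF(\operatorname{Re}y_j(\bA)))_j)\,|\,\bA\in\Omega_N\}$. Cover it optimally by $\eps$-balls, and let $\mathsf c'$ label a ball containing the point belonging to $\omega$. For standard Gaussian noise $G$ one has $I(x;x+G)\leq\frac12\E|x-x_0|^2$ for every fixed $x_0$. Using the center of the ball for $x_0$, we get
\[
I(\omega;\mathsf c,Y)\leq H(\mathsf c')+H(\mathsf c\,|\,\mathsf c')+I(\omega;Y\,|\,\mathsf c,\mathsf c')\leq N^2\big(k_\eps(\cS_N)+r\log5+1+e_N(g)\big).
\]
Thus $\limsup_Nk_\eps(\cS_N)$ obeys the asserted lower bound.

\emph{The unitaries.} Put $x_j:=\lambda^{-2}P_jF(\operatorname{Re}y_j)$ and $u_j:=u_j^0e^{ix_j}$, so that $\Vert x_j\Vert_\infty\leq2\eps^{\theta/2}$. For $x,x'\in H_j$ of sufficiently small operator norm, \eqref{transversal} and the exponential series give
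\[
\Vert e^{ix}\cdot S_{j,N}-e^{ix'}\cdot S_{j,N}\Vert_2\geq(2C)^{-1}\Vert x-x'\Vert_2.
\]
Also $u_j^0(\bA)$ is Lipschitz in $\bA$, with a constant independent of $\eps$ and $N$. So $\cS_N$ is the image of the set defining $J(u)$ under a $C\lambda^2$-Lipschitz map. Since $\eps/\lambda^2=\eps^{1+\theta}$, (F1) finishes the proof.
\end{proof}

\begin{proposition}\label{large}
Put $d_*:=\gamma_0$ if $d=0$, and
\[
d_*:=d+\gamma_0\sup_{0<\kappa<1}\frac{\kappa(d-\kappa\rho)}{\rho(1-\kappa)}\qquad\text{if }d>0.
\]
There is $u$ such that $\cQ\subset W^*(\bZ_u)$ and $d(\bZ_u)\geq d_*-\sigma$. For this $u$ we have $D(\bZ_u)=d(\bZ_u)-\sum_id(\bX_i)$.
\end{proposition}
\begin{proof}
We apply Lemma \ref{hash}. If $d=0$, use $h(\bX)=\infty$ to take $L\geq\gamma\lge/(1-\kappa)$, and let $\ell=L+1$. The lower bound is then at least $\kappa\gamma\lge-C$.

If $d>0$, take $\theta<d$. There are arbitrarily small $\eta$ with $L:=(d-\theta)|\log\eta|<H_\eta(\bX)$. Define $\eps$ by $|\log\eta|=\mu\lge$, where $\mu:=1+\kappa\gamma/(\rho(1-\kappa))$, and use the second choice of $\ell$. Both terms in the maximum equal $\kappa^2\gamma\lge/(1-\kappa)+O(1)$. The lower bound becomes
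\[
\Big(d+\gamma\frac{\kappa(d-\kappa\rho)}{\rho(1-\kappa)}-\theta\mu\Big)\lge-C.
\]

The tuples $u^0$ allowed in Lemma \ref{hash} are dense in the complete metric space $(\mathrm{U}(\cN)^{n-1},\Vert\cdot\Vert_2)$. In both cases, then, \eqref{cont} shows that for every $c<d_*$ and $\eps_0>0$ the set
\[
\{u\,|\,J_\eps(u)>c\lge\text{ for some }\eps<\eps_0\}
\]
has dense interior. By Baire's theorem and Lemma \ref{gauge}, $d(\bZ_u)\geq d_*-\sigma$ on a dense $G_\delta$ set. Intersect it with the dense $G_\delta$ set given by Lemma \ref{generate} for $u_2$ and a non-trivial spectral projection of $S_2$. Finally, Proposition \ref{rigid} applies with $\bY=\bV$, since $\cA\subset\cQ$ and $u_j\cB_ju_j^*\subset\cN=W^*(\bX,\bV)$.
\end{proof}

\section{The Sum Formula for $\dorb(\bX_1,\dots,\bX_n)$}

\begin{theorem}\label{main}
Let $n\geq2$, and let $\bX_1,\dots,\bX_n$ be non-scalar random multi-variables with f.d.a.
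\begin{itemize}
\item[(1)] Equality \eqref{sum} holds in every position if and only if $h(\bX_i)<\infty$ for all $i$.
\item[(2)] Its `$\geq$' half holds in every position if and only if $\delta_0(\bX_i)=1-\beta(\bX_i)$ for all $i$.
\item[(3)] Suppose that $\delta_0(\bX_i)=1-\beta(\bX_i)$ for $i\geq2$, as is the case for hyperfinite $W^*(\bX_i)$. Then the `$\leq$' half holds in every position if and only if $h(\bX_i)<\infty$ for all $i$.
\item[(4)] The bounds \eqref{bounds} hold in every position. The lower bound is attained whenever some $W^*(\bX_i)$ is diffuse.
\item[(5)] Suppose that $\bX_1$ has $r\geq2$ coordinates, $\delta_0(\bX_1)=r$, and $\bX_2,\dots,\bX_n$ are single variables. Then the first upper bound in \eqref{bounds} is attained, in a position with
\[
\delta_0(\bZ)=\sum_{i=1}^n\delta_0(\bX_i),\qquad\dorb(\bZ_1,\dots,\bZ_n)=-\sum_{i=2}^n\delta_0(\bX_i).
\]
Its defect is $n-1$ when these single variables have no atoms.
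\end{itemize}
\end{theorem}
\begin{proof}
Recall that $\delta_0(\bX_i)=1-\beta(\bX_i)$ means $d(\bX_i)=0$. Assertions (2) and (4) follow from Propositions \ref{basic} and \ref{negative}.

(3) Sufficiency is Theorem \ref{positive}. For necessity we may assume that $h(\bX_1)=\infty$. Indeed, if $h(\bX_1)<\infty$, then all $d(\bX_i)$ vanish and we can relabel.

Suppose first that $W^*(\bX_1)$ is diffuse. We have $d_*>d$ for both possible values of $\rho$. Approximating an atomless self-adjoint element by polynomials, we can make $\sigma$ as small as we wish, because $\beta$ of one variable is upper semicontinuous in its distribution. Proposition \ref{large} then gives $D(\bZ_u)=d(\bZ_u)-d>0$.

In general, write $\bX_1=\bX^0\oplus\bX^1$ with diffuse part $\bX^0$ of weight $\alpha<1$ and atomic part $\bX^1$. Atomic algebras have $h=0$. So $\alpha>0$, and Lemma \ref{dsum} gives $h(\bX^0)=\infty$ and $d(\bX_1)\leq\alpha^2d(\bX^0)$. Let $\bZ^0=\bZ_u$ be the position of $\bX^0,\bX_2,\dots,\bX_n$ just constructed, so that $d(\bZ^0)>d(\bX^0)$.

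Embed $W^*(\bX^1)$ and the same skeletons $\cB_j$ in $\mathcal R$, and let $\mathcal C$ be the hyperfinite algebra that they generate. Attaching the $W^*(\bX_j)$ along the $\cB_j$ gives a position $\bZ^1$ of $\bX^1,\bX_2,\dots,\bX_n$, by (F3). Let $\bZ:=\bZ^0\oplus\bZ^1$ with weights $\alpha,1-\alpha$, and let $\bY$ generate $\cQ\oplus\mathcal C\subset W^*(\bZ)$. Then $h(\bY)=0$ by Lemma \ref{dsum}, and $W^*(\bY)$ contains the skeleton $\cA\oplus W^*(\bX^1)$ of $\bZ_1$. The algebra $W^*(\bZ_1,\bY)=\cN\oplus\mathcal C$ contains the skeleton $\{u_jxu_j^*\oplus x\,|\,x\in\cB_j\}$ of $\bZ_j$. Proposition \ref{rigid} and Lemma \ref{dsum} give
\[
D(\bZ)=d(\bZ)-d(\bX_1)\geq\alpha^2\big(d(\bZ^0)-d(\bX^0)\big)>0.
\]

(1) Sufficiency is again Theorem \ref{positive}. If equality holds in every position, then all $d(\bX_i)$ vanish by (2), and (3) applies.

(5) By subadditivity each coordinate of $\bX_1$ has $\delta_0=1$, hence no atoms. Take $q(\bX_1)$ to be one of them. Then $\sigma=0$ and $d=\rho=r-1$, so $d_*=d+\gamma_0$ with $\gamma_0=\sum_{i\geq2}\delta_0(\bX_i)$. Proposition \ref{large} gives $D(\bZ_u)\geq\gamma_0$. On the other hand, the proof of \eqref{bounds} gives $D(\bZ_u)\leq-\dorb\leq\gamma_0$. Thus equality holds throughout.
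\end{proof}

\begin{remark}\label{rem}{\rm
By \cite{OAI}, a semicircular pair $\bZ_1$ and a semicircular triple $(\bZ_2,\bZ_3,\bZ_4)$ can generate the same factor. Proposition \ref{rigid}, with $\bY$ generating a skeleton of $\bZ_1$, shows that this family has defect at least $1$. This is the counterexample mentioned in the introduction. Theorem \ref{main} (3) applies instead to every prescribed $\bX_1$ with $h(\bX_1)=\infty$, including those with $\delta_0(\bX_1)\leq1$.

Two finer questions are not settled here. If two members satisfy $\delta_0>1-\beta$, then the `$\geq$' half fails by (2), but we do not decide the `$\leq$' half. We also do not compute the largest defect of a prescribed family outside the cases (1) and (5).}
\end{remark}

\section*{Appendix: An Information Inequality for Quantum Expanders}

Regard $M_N$ as a real Euclidean space with $\langle x,y\rangle=N^2\operatorname{Re}\tr(x^*y)$ and norm $|\cdot|$. We write $H$ and $I$ for Shannon entropy and mutual information. Let $P_j$ be the orthogonal projections onto at most $n$ real subspaces $H_j\subset M_N^\mathrm{sa}$, of total dimension $\nu\geq\gamma N^2$. Let $\omega$ be uniform on a finite set $\Omega$, partitioned into cells with at most $e^{\ell N^2}$ points, and let $\mathsf c$ be the cell of $\omega$.

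\begin{lemmaA}
Let $z_1,\dots,z_b:\Omega\to\UN$ satisfy $\Vert b^{-1}\sum_iz_i(\omega_1)^*z_i(\omega_2)\Vert_2\leq\eps$ whenever $\omega_1\neq\omega_2$. Let $T_1,\dots,T_a\in\UN$ be a list, invariant under multiplication by $\sqrt{-1}$, such that $a^{-1}\sum_l\operatorname{Ad}T_l$ is within $\eps^2/\sqrt b$ of $\tr(\cdot)1$ as an operator for $\Vert\cdot\Vert_2$. Put
\[
y_j:=\sqrt{2/(ab)}\sum_{i,l}g_{jil}T_lz_i(\omega),\qquad Y:=\eps^{-1}(P_jy_j)_j+G,
\]
where $g=(g_{jil})$ and $G\in\bigoplus_jH_j$ are standard Gaussian, and $g,G,\omega$ are independent. Then for every $\kappa\in(0,1)$,
\[
I(\omega;\mathsf c,Y\,|\,g)\geq\log|\Omega|-N^2\max\{\kappa\ell,\ \ell-\kappa\gamma\lge\}-CN^2,
\]
with $C$ depending only on $n$.
\end{lemmaA}
\begin{proof}
If $H(\omega\,|\,\mathsf c,Y,g)\leq(\kappa\ell+2)N^2$, there is nothing to prove, so assume the opposite. Since $H(\mathsf c)\geq\log|\Omega|-\ell N^2$, it suffices to show that
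\begin{equation}\tag{A.1}
I(\omega;Y\,|\,\mathsf c,g)\geq(\kappa\gamma\lge-C)N^2.
\end{equation}

Put $\xi:=\sqrt{2/b}\,(z_i(\omega))_i\in M_N^b$, so that $|\xi|^2=2N^2$. For $\alpha=(j,i,l)$ define $L_\alpha:M_N^b\to\bigoplus_jH_j$ by $L_\alpha x:=a^{-1/2}P_j(T_lx_i)\in H_j$, and set $\Lambda:=\sum_\alpha g_\alpha L_\alpha$. Then $\sum_\alpha L_\alpha^*L_\alpha\leq n$. For $0\leq t\leq T:=\eps^{-2}$ and $0\leq s\leq1$, consider
\[
Y_t:=\sqrt t\,\Lambda\xi+G,\qquad W_s:=\sqrt s\,\xi+G',
\]
with a further independent standard Gaussian $G'$. Thus $Y_T=Y$. Let $\Xi$ be the conditional covariance operator of $\xi$ given $(\mathsf c,g,Y_t,W_s)$, and put $m(t,s):=\E\Tr(\Lambda\Xi\Lambda^*)$. Below, $\Vert\cdot\Vert$ is the Hilbert--Schmidt norm of real operators.

We use two identities for a linear Gaussian channel $K\xi+\text{noise}$ with precision $\Pi=K^*K$ \cite{GSV,PP}. In a direction $\Pi'$, the mutual information has derivative $\frac12\Tr(\Pi'\E\,\Xi)$, and $\E\,\Xi$ has derivative $-\E(\Xi\Pi'\Xi)$. For fixed $g$ we have $\Pi=t\Lambda^*\Lambda+s$. Therefore
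\begin{equation}\tag{A.2}
\begin{gathered}
I(\omega;Y\,|\,\mathsf c,g,W_s)=\frac12\int_0^Tm\,dt,\qquad-\partial_tm=\E\Vert\Lambda\Xi\Lambda^*\Vert^2,\\
-\partial_sm=\E\Vert\Xi\Lambda^*\Vert^2,\qquad-\partial_s\E\Tr\Xi=\E\Vert\Xi\Vert^2.
\end{gathered}
\end{equation}
Put $\Phi:=\sum_\alpha L_\alpha\Xi L_\alpha^*$. Gaussian integration by parts in $g$, with $\partial\Pi/\partial g_\alpha=t(L_\alpha^*\Lambda+\Lambda^*L_\alpha)$, gives
\begin{equation}\tag{A.3}
m=\E\Tr\Phi-t\,\E\Tr(\Phi\Lambda\Xi\Lambda^*)-t\sum_\alpha\E\Tr\big((L_\alpha\Xi\Lambda^*)^2\big).
\end{equation}
The last sum is at most $n\,\E\Vert\Xi\Lambda^*\Vert^2=-n\,\partial_sm$.

Let $\Phi_0$ be defined like $\Phi$, with the average over the $T_l$ replaced by the Haar average. Both averages annihilate the antilinear part of each diagonal block $\Xi_{ii}$. On the complex linear part, an element of $M_N\otimes M_N^\mathrm{op}$, they act through the first leg. The expander hypothesis thus gives
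\[
\Vert\Phi-\Phi_0\Vert\leq\sqrt n\,\frac{\eps^2}{\sqrt b}\sum_i\Vert\Xi_{ii}\Vert\leq\sqrt n\,\eps^2\Vert\Xi\Vert.
\]
The Haar average of the rank one operator $\langle Ux,\cdot\,\rangle Ux$ is right multiplication by $\frac12x^*x$. So $\Phi_0=\bigoplus_jP_jR_BP_j$, where $R_B$ is right multiplication by $B:=1-b^{-1}\sum_i\hat z_i^*\hat z_i$ and $\hat z_i$ is the conditional mean of $z_i$. In particular $0\leq\Phi_0\leq1$. Let $\pi$ be the sum of the squares of the conditional probabilities of the points of $\Omega$. The hypothesis on the $z_i$ gives $\Vert B-(1-\pi)1\Vert_2\leq\eps$, whence
\[
\Tr\Phi_0\geq(1-\pi)\nu-2n\eps N^2.
\]

The number $\E(1-\pi)$ is the probability that a fresh sample from the conditional law differs from $\omega$. Since $I(\omega;W_s\,|\,\mathsf c)\leq\frac12|\xi|^2=N^2$, and $Y_t$ is a noisier version of $Y$, Fano's inequality gives
\[
\log2+\ell N^2\,\E(1-\pi)\geq H(\omega\,|\,\mathsf c,g,Y_t,W_s)\geq H(\omega\,|\,\mathsf c,g,Y)-N^2>(\kappa\ell+1)N^2.
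\]
Hence $\E(1-\pi)\geq\kappa$. Inserting these estimates in (A.3), we obtain
\[
m\geq\frac{\kappa\nu-2n\eps N^2}{1+t}-\sqrt n\,\eps^2\,\E\Big[\Vert\Xi\Vert\big(\sqrt\nu+\Vert\Lambda\Xi\Lambda^*\Vert\big)\Big]+n\,\partial_sm.
\]

Integrate over $[0,T]\times[0,1]$. By (A.2),
\[
\iint\E\Vert\Xi\Vert^2\leq2TN^2,\qquad\iint\E\Vert\Lambda\Xi\Lambda^*\Vert^2\leq\E|\Lambda\xi|^2\leq2nN^2.
\]
Since $\nu\leq nN^2$ and $\eps^2T=1$, the middle term contributes at most $CN^2$ by the Cauchy--Schwarz inequality. The observations $Y$ and $W_s$ are conditionally independent given $(\omega,g)$. So the last term is controlled by
\[
\iint(-\partial_sm)=2\big(I(\omega;Y\,|\,\mathsf c,g)-I(\omega;Y\,|\,\mathsf c,g,W_1)\big)=2I(Y;W_1\,|\,\mathsf c,g)\leq2N^2.
\]
For the same reason, conditioning on $W_s$ does not increase the information in $Y$ about $\omega$. As $\eps\log(1+T)$ is bounded, we conclude that
\[
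I(\omega;Y\,|\,\mathsf c,g)\geq\frac12\iint m\geq\frac{\kappa\nu}2\log(1+T)-CN^2,
\]
which gives (A.1).
\end{proof}

\begin{thebibliography}{99}
\bibitem{BM} J.~Barbier and N.~Macris, The adaptive interpolation method: a simple scheme to prove replica formulas in Bayesian inference, Probab. Theory Related Fields 174 (2019).
\bibitem{CS} A.~Connes and D.~Shlyakhtenko, $L^2$-homology for von Neumann algebras, J. Reine Angew. Math. 586 (2005).
\bibitem{GP} L.~Ge and S.~Popa, On some decomposition properties for factors of type $\mathrm{II}_1$, Duke Math. J. 94 (1998).
\bibitem{GSV} D.~Guo, S.~Shamai and S.~Verd\'u, Mutual information and minimum mean-square error in Gaussian channels, IEEE Trans. Inform. Theory 51 (2005).
\bibitem{Hastings} M.~B.~Hastings, Random unitaries give quantum expanders, Phys. Rev. A 76 (2007).
\bibitem{Hayes} B.~Hayes, 1-bounded entropy and regularity problems in von Neumann algebras, Int. Math. Res. Not. (2018).
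\bibitem{HJK} B.~Hayes, D.~Jekel and S.~Kunnawalkam Elayavalli, Property (T) and strong 1-boundedness for von Neumann algebras, arXiv:2107.03278.
\bibitem{HMU} F.~Hiai, T.~Miyamoto and Y.~Ueda, Orbital approach to microstate free entropy, Internat. J. Math. 20 (2009).
\bibitem{IPP} A.~Ioana, J.~Peterson and S.~Popa, Amalgamated free products of weakly rigid factors and calculation of their symmetry groups, Acta Math. 200 (2008).
\bibitem{JungCov} K.~Jung, A free entropy dimension lemma, Pacific J. Math. 211 (2003).
\bibitem{JungTub} K.~Jung, Amenability, tubularity, and embeddings into $\mathcal R^\omega$, Math. Ann. 338 (2007).
\bibitem{JungS1B} K.~Jung, Strongly 1-bounded von Neumann algebras, Geom. Funct. Anal. 17 (2007).
\bibitem{OAI} OpenAI, An isomorphism of the free group factors, preprint (2026), github.com/openai/math.
\bibitem{PP} M.~Payar\'o and D.~P.~Palomar, Hessian and concavity of mutual information, differential entropy, and entropy power in linear vector Gaussian channels, IEEE Trans. Inform. Theory 55 (2009).
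\bibitem{Pisier} G.~Pisier, Quantum expanders and geometry of operator spaces, J. Eur. Math. Soc. 16 (2014).
\bibitem{Popa} S.~Popa, Independence properties in subalgebras of ultraproduct $\mathrm{II}_1$ factors, J. Funct. Anal. 266 (2014).
\bibitem{Szarek} S.~J.~Szarek, Metric entropy of homogeneous spaces, Banach Center Publ. 43 (1998).
\bibitem{U14} Y.~Ueda, Orbital free entropy, revisited, Indiana Univ. Math. J. 63 (2014); arXiv:1210.6421.
\bibitem{U17} Y.~Ueda, A remark on orbital free entropy, Arch. Math. 108 (2017); arXiv:1610.04118.
\bibitem{V91} D.~Voiculescu, Limit laws for random matrices and free products, Invent. Math. 104 (1991).
\end{thebibliography}
\end{document}
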